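\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,upgreek,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\R}{\mathbf R}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\dd}{\updelta}
\renewcommand{\Re}{\operatorname{Re}}

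\title{Quasilinear rough evolution equations via strong solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local well-posedness theorem of Hocquet and Neam\c{t}u for
$du_t-L_t(u_t)u_t\,dt=N_t(u_t)\,dt+F(u_t)\cdot d\X_t$, where $\X$ is a $\gamma_0$-H\"older rough path, $u_0$ has regularity $\alpha$, and $F$ loses regularity $\sigma$. The ordinary sewing lemma and a geometric series show that mild solutions are strong. Stability then follows by subtracting two equations. The proof covers every $\alpha>1-\gamma_0+\sigma$ in the original statement, and we show that the statement is false for every other $\alpha$. Its blow-up alternative needs two uniformity conditions, neither of which can be dropped.
\end{abstract}

{\small\textit{Mathematics Subject Classification ---} 60L50, 60L20, 35K59, 60H15}

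\tableofcontents

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{problem}
du_t-L_t(u_t)u_t\,dt=N_t(u_t)\,dt+\sum_{i=1}^dF^i(u_t)\,d\X^i_t,\qquad u_0=x\in\cB_\alpha,
\end{equation}
in a scale of Banach spaces $(\cB_\beta)_{\beta\in[0,1]}$. Each $L_t(y)$ generates an analytic semigroup on $\cB_0$ with domain $\cB_1$, the map $F$ sends $\cB_\beta$ to $\cB_{\beta-\sigma}$, and $\X$ is a $\gamma_0$-H\"older rough path. Let $\frac13<\gamma<\gamma_0<\frac12$ and $\sigma\in[0,\gamma]$. Hocquet and Neam\c{t}u \cite[Theorem 2.12]{HN} state that \eqref{problem} has a unique maximal mild solution, which depends continuously on $(x,\X)$ and obeys a blow-up alternative, whenever
\begin{equation}\label{HNrange}
1-\gamma-\gamma_0+2\sigma<\alpha\le1-\gamma+\sigma .
\end{equation}
Our aim is a simpler proof. Throughout, \cite{HN} means the arXiv version of July 2022. We have not compared it with the journal version.

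The theorem cannot be proved exactly as stated, for two reasons. First, it is false for every $\alpha$ in \eqref{HNrange} with $\alpha\le1-\gamma_0+\sigma$, even if $L$ is autonomous, $F$ is constant and $N=0$ (Theorem~\ref{thm:false}). The gap is in the proof of \cite[Theorem 3.7]{HN}, where an exponent is chosen in $[1-\gamma,\beta)$. That result is later used with $\beta=\alpha-\sigma\le1-\gamma$, and the interval is then empty. The estimate in question needs $\beta+\gamma_0>1$. We prove the theorem for all the remaining values,
\begin{equation}\label{range}
1-\gamma_0+\sigma<\alpha\le1-\gamma+\sigma .
\end{equation}
If $\sigma=\gamma$, and in particular if $\alpha=1$, the two ranges coincide. Second, the blow-up alternative is false unless certain local bounds on $F$ and $L$ are uniform on bounded sets (Examples~\ref{ex:B} and~\ref{ex:U}). We prove it under these conditions, and prove a weaker alternative without them.

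The method rests on the observation that in the range \eqref{range} the solution takes values in $\cB_1$ for $t>0$. Therefore
\begin{equation}\label{strong}
u_t=x+\int_0^t\big(L_r(u_r)u_r+N_r(u_r)\big)\,dr+\int_0^tF(u_r)\cdot d\X_r\qquad\text{in }\cB_0,
\end{equation}
with an ordinary rough integral that does not involve $L$. To see this, we construct the convolution with the evolution family in $\cB_0$, by the usual sewing lemma. Cutting $[s,t]$ at the points $t-2^{-n}(t-s)$ then writes it as a series that converges geometrically in $\cB_1$. Once \eqref{strong} is known, a change of generator only adds the drift $(L-\bar L)\bar u$ to the equation for $u-\bar u$.

This removes most of the machinery of \cite{HN}: the weighted dyadic lemma (Lemma 2.13 there), the perturbation theory of the sewing map (Theorem 3.10, Corollary 3.11) and of evolution families (Lemma A.1), the comparison of reduced and plain increments (Lemma A.2), and the cut-off. One Lipschitz estimate gives the contraction and the continuous dependence, for $\alpha<1$ and for $\alpha=1$. Apart from basic interpolation, the proof quotes only the sewing lemma and the classical linear theory of Sobolevskii and Tanabe.

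The fixed point map and the use of right endpoints in the Riemann sums are taken from \cite{HN}, which builds on controlled paths \cite{Gu} and on the mild sewing lemmas of \cite{GT,GH,GHN}. Freezing the terminal time turns mild sewing into ordinary sewing; this is well known and is used systematically in \cite{LG}. The work closest to our regularity step is that of Addona, Lorenzi and Tessitore \cite{ALT}. For linear autonomous rough equations they show that the mild solution enters the domain of the generator, and for geometric rough paths they deduce an integral formulation. Tappe \cite{Tap} relates rough convolutions to ordinary rough integrals for integrands in the domain of the square of the generator. For Brownian noise, the stochastic integral is separated from the evolution family by integration by parts in \cite{PV,KN}. Contracting in a norm that sees only $\sup_t|L_t-\bar L_t|$ is the classical device for quasilinear problems \cite{Am86}. Weights at the origin are removed below by a time change, an idea that appears in \cite{BFG}, and the triangular system in Proposition~\ref{prop:pert} imitates the block formula for the derivative of a matrix function. The main counterexample is inspired by Davie's examples of non-uniqueness \cite{Da}.

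\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains the assumptions and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:op} treats the linear equation and the nonlinear terms. Section~\ref{sec:sol} proves the theorem. The counterexamples are in Appendix~\ref{app}, and the proof does not use them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

We fix $\frac13<\gamma<\gamma_0<\frac12$, $\sigma\in[0,\gamma]$ and $\alpha$ as in \eqref{HNrange}, and set
\[
a=\alpha-\sigma,\qquad\varepsilon=\gamma-\sigma .
\]
After rescaling time, the horizon satisfies $T\le1$. For $0\le s<t\le T$ we always write $h=t-s$ and $\dd y_{t,s}=y_t-y_s$. The norm of $\cB_\beta$ is $|\cdot|_\beta$, operator norms are $|\cdot|_{\beta\to\beta'}$, and $|y|_{\infty,\beta}=\sup_t|y_t|_\beta$. The constants in our estimates do not depend on $T$, so the estimates apply on subintervals after a shift of time.

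A rough path $\X=(X,\XX)\in\mathscr C^{\gamma_0}$ over $\R^d$ satisfies $|\dd X_{t,s}|\lesssim h^{\gamma_0}$, $|\XX_{t,s}|\lesssim h^{2\gamma_0}$ and Chen's relation
$\XX_{t,s}-\XX_{t,m}-\XX_{m,s}=\dd X_{m,s}\otimes\dd X_{t,m}$.
The distance $\rho(\X,\bar\X)$ is the sum of the corresponding seminorms of $X-\bar X$ and $\XX-\bar\XX$. We put $\rho(\X)=\rho(\X,0)$ and $\hat\XX=\XX-\dd X^{\otimes2}$.

\subsection{Weights at the origin}

The proof uses one weight, placed at the right endpoint:
\[
[g]_{\nu,\beta}=\sup_{0\le s<t\le T}\frac{|g_{t,s}|_\beta}{h^\nu\,t^{\alpha-1}} .
\]
Note that $1\le t^{\alpha-1}\le h^{\alpha-1}$. Distinguishing the cases $s\ge t/2$ and $h\ge t/2$ gives, for $\alpha\le\nu\le1$ and $0\le\beta<1$,
\begin{equation}\label{weights}
\min\{h^\nu s^{\alpha-\nu},h^\alpha\}\le2h^\nu t^{\alpha-\nu},
\qquad
\int_s^t(t-r)^{-\beta}r^{\alpha-1}\,dr\lesssim h^{1-\beta}t^{\alpha-1}.
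\end{equation}

\subsection{Notion of solution and main result}

\begin{assumption}\label{ass:scale}
The separable Banach spaces $\cB_\beta$ decrease with $\beta$, with continuous dense embeddings. The space $\cB_1$ is the domain of the generator of an analytic semigroup $(P_h)$ on $\cB_0$. Each $\cB_\beta$ is an interpolation space for $(\cB_0,\cB_1)$. For $\beta=(1-\vartheta)\beta_1+\vartheta\beta_2$ with $\beta_1<\beta_2$ and $0<\vartheta<1$,
\[
(\cB_{\beta_1},\cB_{\beta_2})_{\vartheta,1}\hookrightarrow\cB_\beta\hookrightarrow(\cB_{\beta_1},\cB_{\beta_2})_{\vartheta,\infty}.
\]
In particular $|v|_\beta\lesssim|v|_{\beta_1}^{1-\vartheta}|v|_{\beta_2}^\vartheta$.
\end{assumption}

\begin{assumption}\label{ass:coef}
Let $0<\eta<\alpha$, let $V\subset\cB_\eta$ be open, and let $L\colon[0,T]\times V\to\cL(\cB_1,\cB_0)$.
\begin{enumerate}[leftmargin=3em]
\item[(Q1)] For some $\varrho\in(0,1)$, we have $|L_t(y)-L_s(\bar y)|_{1\to0}\lesssim|t-s|^\varrho+|y-\bar y|_\eta$.
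\item[(Q2)] Every point of $V$ has a neighbourhood on which, for some $M$ and $\lambda$, we have $|(z-L_t(y))^{-1}|_{0\to0}\le M/(1+|z-\lambda|)$ for all $t$ and all $\Re z\ge\lambda$.
\item[(Q3)] (Only if $\alpha=1$.) Locally in $V$, the map $L_t-L_s$ has Lipschitz constant $\lesssim|t-s|^\varrho$, and $L_t$ has a Fr\'echet derivative that is Lipschitz uniformly in $t$.
\item[(F)] For some $\beta_0\in(\sigma,a+\gamma+\gamma_0-1)$ and all $\beta\in[\beta_0,\alpha]$, each $F^i\colon\cB_\beta\to\cB_{\beta-\sigma}$ is $C^3$.
\item[(N)] For some $\delta\in[0,\alpha)$, the map $N_t\colon\cB_\alpha\to\cB_{\alpha-\delta}$ is Lipschitz uniformly in $t$ and measurable in $t$, and $N_t(0)$ is bounded.
\end{enumerate}
\end{assumption}

We call $L\in\cL(\cB_1,\cB_0)$ \emph{$M$-sectorial} if
\[
|z|\,|(z-L)^{-1}|_{0\to0}+|(z-L)^{-1}|_{0\to1}\le M\qquad\text{for }\Re z\ge M .
\]
The operators $L_t(y)$ are $M$-sectorial, with $M$ uniform in $t$ and locally uniform in $y$. This follows from (Q2), the resolvent identity and the continuity of $(t,y)\mapsto(\lambda-L_t(y))^{-1}\in\cL(\cB_0,\cB_1)$.

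Fix any $\gamma'\in(1-\gamma-\gamma_0,\gamma]$ with $\gamma'<a$. For a pair $(y,y')$ put
\begin{equation}\label{germ}
R^y_{t,s}=\dd y_{t,s}-y'_t\cdot\dd X_{t,s},\qquad
\xi_{t,s}=F(y_t)\cdot\dd X_{t,s}+DF(y_t)y'_t:\hat\XX_{t,s}.
\end{equation}

\begin{definition}[{\cite[Definitions 2.7 and 2.11]{HN}}]\label{def:mild}
Let $u\in C([0,t_1];\cB_\alpha)$ take values in $V$ and be H\"older continuous in $\cB_\eta$, so that $L_t(u_t)$ generates an evolution family $S$. Put $u'=F(u)$. Then $u$ is a \emph{mild solution} if, for $0<s<t\le t_1$,
\begin{equation}\label{class}
|\dd u_{t,s}|_a\lesssim s^{-\varepsilon}h^\gamma,\qquad
|\dd u'_{t,s}|_{a-\gamma'}\lesssim s^{-2\varepsilon}h^{\gamma'},\qquad
|R^u_{t,s}|_{a-\gamma'}\lesssim s^{-2\varepsilon}h^{\gamma+\gamma'},
\end{equation}
and
\begin{equation}\label{mild}
u_t=S_{t,0}x+\int_0^tS_{t,r}N_r(u_r)\,dr+\int_0^tS_{t,r}F(u_r)\cdot d\X_r .
\end{equation}
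The last integral is the limit in $\cB_0$ of $\sum_{[r,r']\in\pi}S_{t,r}\xi_{r',r}$ as the mesh of the partition $\pi$ of $[0,t]$ tends to zero. The first bound in \eqref{class} defines the seminorm of $\mathcal C^{\gamma,\varepsilon}(\cB_a)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha$ satisfy \eqref{range}, and let Assumptions~\ref{ass:scale} and~\ref{ass:coef} hold. Let $x\in V\cap\cB_\alpha$ and $\X\in\mathscr C^{\gamma_0}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Problem \eqref{problem} has a unique maximal mild solution $u$, defined on $[0,T]$ or on some $[0,\tau)$. It does not depend on $\gamma'$, it lies in $\cB_1$ for $t>0$, and it satisfies \eqref{strong}.
\item Suppose that $u$ is defined on $[0,t_1]$ and $(x^k,\X^k)\to(x,\X)$ in $\cB_\alpha\times\mathscr C^{\gamma_0}$. Then the solutions $u^k$ are defined on $[0,t_1]$ for large $k$, and $u^k\to u$ there in $C(\cB_\alpha)\cap\mathcal C^{\gamma,\varepsilon}(\cB_a)$.
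\item Suppose that $u$ is defined only on $[0,\tau)$ and $\limsup_{t\to\tau}|u_t|_\alpha<\infty$. Then $u_t$ has no $\cB_\eta$-cluster point in $V$ as $t\to\tau$. Moreover, $u_t$ converges in $\cB_\eta$ to a point of $\partial V$ if the following hold on every bounded subset $B$ of $\cB_\alpha$:
\begin{itemize}
\item[\textup{(B)}] for each $\beta\in[\beta_0,\alpha)$, the map $F\colon\cB_\beta\to\cB_{\beta-\sigma}$ and its first three derivatives are bounded on $B$;
\item[\textup{(U)}] (only if $\alpha<1$) the operators $L_t(y)$, $t\in[0,T]$, $y\in B\cap V$, are $M$-sectorial with one constant $M$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
We have made explicit some conventions of \cite{HN}. The inequality $\eta<\alpha$ and the boundedness of $N_t(0)$ are imposed in Section 4 there. The interpolation property of $\cB_\beta$ is used in Remark 3.3 there. The sector in (Q2) must be read as a half-plane, and $u$ must be $V$-valued and H\"older in $\cB_\eta$, for the evolution family to be defined. Conditions (B) and (U) are not in the statement of \cite[Theorem 2.12]{HN}, but the localization in Section 4.1.4 there relies on bounds of this kind. Condition (B) is automatic if the embeddings of the scale are compact.
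\end{remark}

\begin{remark}
The rest of \eqref{HNrange} can be recovered if the operators also act at a lower level. Let $\nu=1-\gamma+\sigma-\alpha$. If the scale extends down to $\cB_{-\nu}$ and the assumptions hold with $(\cB_{-\nu},\cB_{1-\nu})$ in place of $(\cB_0,\cB_1)$, then Theorem~\ref{thm:main} applies to the scale $(\cB_{\beta-\nu})_{\beta\in[0,1]}$.
\end{remark}

\subsection{The sewing lemma}

\begin{lemma}\label{lem:sew}
Let $\theta>0$, and let $\Xi_{t,s}\in\cB_0$ satisfy
$|\Xi_{t,s}-\Xi_{t,m}-\Xi_{m,s}|_0\le Kh^{1+\theta}t^{\alpha-1}$ for $s\le m\le t$.
Then the sums $\sum_{[r,r']\in\pi}\Xi_{r',r}$ over partitions of $[s,t]$ converge as the mesh tends to zero. The limit differs from $\Xi_{t,s}$ by at most $CKh^{1+\theta}t^{\alpha-1}$.
\end{lemma}

\begin{proof}
For $\alpha=1$ this is the usual sewing lemma \cite[Lemma 4.2]{FH}. In general let $c=(\alpha+\theta)/(1+\theta)\in(0,1]$. Since $c\,ht^{c-1}\le t^c-s^c\le ht^{c-1}$, the quantity $h^{1+\theta}t^{\alpha-1}$ is comparable to $(t^c-s^c)^{1+\theta}$. Apply the usual lemma in the time variable $t^c$.
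\end{proof}

\section{Operations on controlled paths}\label{sec:op}

\subsection{Functional analytic framework}

In Sections~\ref{sec:op} and~\ref{sec:sol} the hypotheses of Theorem~\ref{thm:main} are in force, so $1-\gamma_0<a\le1-\gamma$. We can therefore fix $b$ with
\begin{equation}\label{b}
\max\{\beta_0,\,a-\gamma',\,\gamma\}\le b<a+\gamma+\gamma_0-1\le\gamma_0 .
\end{equation}
Put
\[
p=1+\theta-\gamma_0,\qquad q=1+\theta-2\gamma_0,
\]
where $\theta>0$ is so small that
\begin{equation}\label{theta}
p<a,\quad q\le\gamma,\quad\theta\le\alpha-\delta,\quad b+2\theta\le a+\gamma+\gamma_0-1,\quad\text{and }\theta\le1-\alpha\text{ if }\alpha<1 .
\end{equation}
Then $\theta<q\le b<p$, $\sigma\le b\le\gamma_0-2\theta$ and $b+p\le1-\theta$.

On a bounded subset of $\cB_\alpha$, all norms $|\cdot|_\beta$ with $\beta<\alpha$ have the same Cauchy sequences and, up to the exponent, the same H\"older paths. So we may increase $\eta$, replace $V$ by $V\cap\cB_\eta$, and assume that $p+\sigma\le\eta<\alpha$. Finally, set $\kappa=\frac12\min\{\varrho,\theta(\alpha-\eta)\}$.

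A family $(L_t)_{t\in[0,T]}$ is \emph{$M$-admissible} if every $L_t$ is $M$-sectorial and $\|L\|_{C^\kappa}\le M$, where the H\"older norm is that of $C^\kappa([0,T];\cL(\cB_1,\cB_0))$. We use the following theorem of Sobolevskii and Tanabe \cite{Tan}; see \cite[Sections II.4.4 and II.5.1]{Am95}.

\begin{theorem}\label{thm:ST}
An $M$-admissible family generates a unique family of operators $S_{t,s}$, strongly continuous on $\cB_0$ and on $\cB_1$, with the following properties. We have $S_{t,t}=I$ and $S_{t,m}S_{m,s}=S_{t,s}$. For $v\in\cB_0$, the path $t\mapsto S_{t,s}v$ is continuous in $\cB_1$ on $(s,T]$ and $\partial_tS_{t,s}v=L_tS_{t,s}v$. For $v\in\cB_1$, we have $\partial_sS_{t,s}v=-S_{t,s}L_sv$. Finally,
$|S_{t,s}|_{0\to0}+|S_{t,s}|_{1\to1}+h|S_{t,s}|_{0\to1}\le C(M,\kappa)$.
\end{theorem}

By Assumption~\ref{ass:scale}, $S$ is then strongly continuous on every $\cB_\beta$, and
\begin{equation}\label{smooth}
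|S_{t,s}|_{\beta\to\beta'}\lesssim h^{\beta-\beta'},\qquad|S_{t,s}-I|_{\beta'\to\beta}\lesssim h^{\beta'-\beta},\qquad0\le\beta\le\beta'\le1 .
\end{equation}
The same bounds hold for $P_h$.

\subsection{Integration against an evolution family}

A \emph{forcing} is a path $Z\colon[0,T]\to\cB_0$ with $Z_0=0$, together with a decomposition
\[
\dd Z=Z^{(p)}+Z^{(q)}+Z^{(\theta)}+Z^{(0)}
\quad\text{such that}\quad
\|Z\|:=\sum_{\nu\in\{0,\theta,q,p\}}[Z^{(\nu)}]_{1+\theta-\nu,\,\nu}<\infty .
\]
Thus in each term the time exponent and the space index add up to $1+\theta$. The four terms will be the two levels of the rough integral, the drift and the sewing error. A forcing is continuous, because $|\dd Z_{t,s}|_0\lesssim h^{\gamma_0+\alpha-1}\|Z\|$.

Let $\cE$ be the space of $u\in C([0,T];\cB_\alpha)\cap C((0,T];\cB_1)$ for which
\[
\|u\|_\cE=\sup_{0<t\le T}\big(|u_t|_\alpha+t^{1-\alpha}|u_t|_1\big)<\infty .
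\]
The next proposition is the core of the proof.

\begin{proposition}\label{prop:lin}
Let $L$ be $M$-admissible, $x\in\cB_\alpha$ and $Z$ a forcing. The sums $\sum_{[r,r']\in\pi}S_{t,r}\dd Z_{r',r}$ over partitions of $[s,t]$ converge in $\cB_0$ to a limit $J_{t,s}$. The path $u_t=S_{t,0}x+J_{t,0}$ is the unique solution in $\cE$ of
\begin{equation}\label{linear}
u_t=x+\int_0^tL_ru_r\,dr+Z_t ,
\end{equation}
and $\|u\|_\cE\lesssim|x|_\alpha+T^\theta\|Z\|$, with a constant that depends on $L$ only through $M$.
\end{proposition}

\begin{proof}
\emph{Sewing in $\cB_0$.} Fix $t$ and put $\Xi_{r',r}=S_{t,r}\dd Z_{r',r}$ for $r\le r'\le t$. Then
\[
\Xi_{r',r}-\Xi_{r',m}-\Xi_{m,r}=S_{t,m}(S_{m,r}-I)\,\dd Z_{r',m}.
\]
Apply \eqref{smooth} to each $Z^{(\nu)}$. This bounds the right side in $\cB_0$ by $C\|Z\|(r'-r)^{1+\theta}(r')^{\alpha-1}$. By Lemma~\ref{lem:sew}, $J_{t,s}$ exists and
\begin{equation}\label{E}
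J_{t,s}=S_{t,s}\dd Z_{t,s}+E_{t,s},\qquad|E_{t,s}|_0\lesssim\|Z\|h^{1+\theta}t^{\alpha-1}.
\end{equation}
Partitions containing $m$ show that $J_{t,s}=J_{t,m}+S_{t,m}J_{m,s}$. Hence $u_t=S_{t,s}u_s+J_{t,s}$.

\emph{Regularity.} Let $t_n=t-2^{-n}h$. Since $J_{t,t_n}\to0$ in $\cB_0$,
\[
J_{t,s}=\sum_{n\ge0}S_{t,t_{n+1}}J_{t_{n+1},t_n}
=\sum_{n\ge0}\big(S_{t,t_n}\dd Z_{t_{n+1},t_n}+S_{t,t_{n+1}}E_{t_{n+1},t_n}\big).
\]
Here $t-t_{n+1}=t_{n+1}-t_n=2^{-n-1}h$ and $t_{n+1}\ge t/2$. For $\beta\in\{\alpha,1\}$, the $n$-th term therefore has $\cB_\beta$-norm $\lesssim\|Z\|(2^{-n}h)^{1+\theta-\beta}t^{\alpha-1}$, by \eqref{smooth} and \eqref{E}. Summing,
\begin{equation}\label{J}
|J_{t,s}|_\beta\lesssim\|Z\|h^{1+\theta-\beta}t^{\alpha-1},\qquad\beta\in\{\alpha,1\}.
\end{equation}
With $s=0$ this gives the bound on $\|u\|_\cE$ and the continuity of $u$ in $\cB_\alpha$ at $0$. Near a time $t_0>0$, the path $u_t$ is uniformly close in $\cB_1$ to the continuous path $S_{t,s}u_s$, if $s<t_0$ is close to $t_0$. So $u\in\cE$.

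\emph{The equation.} For $s>0$ we have $(S_{t,s}-I)u_s=\int_s^tL_rS_{r,s}u_s\,dr$, and so
\[
\dd u_{t,s}-\dd Z_{t,s}-\int_s^tL_ru_r\,dr=(S_{t,s}-I)\dd Z_{t,s}+E_{t,s}-\int_s^tL_rJ_{r,s}\,dr .
\]
The left side is the increment of a path. The right side is $O(h^{1+\theta}s^{\alpha-1})$ in $\cB_0$. The path is therefore constant on $(0,T]$, and \eqref{linear} follows by continuity.

\emph{Uniqueness.} Suppose that $e\in\cE$, $e_0=0$ and $\dot e=Le+g$ on $(0,T]$, with $g$ continuous and integrable in $\cB_0$. Differentiating $r\mapsto S_{t,r}e_r$ gives
\begin{equation}\label{duhamel}
e_t=\int_0^tS_{t,r}g_r\,dr .
\end{equation}
The difference of two solutions of \eqref{linear} is such an $e$, with $g=0$.
\end{proof}

Time regularity can be read off from the equation.

\begin{lemma}\label{lem:inc}
Let $u\in\cE$ satisfy $\dd u_{t,s}=\int_s^tg_r\,dr+\dd Z_{t,s}$. Suppose that $\|u\|_\cE$, $\sup_rr^{1-\alpha}|g_r|_0$ and $T^\theta\|Z\|$ are at most $K$. Then
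\[
[\dd u-Z^{(p)}]_{1-\beta,\beta}\lesssim K\quad(q\le\beta\le p),\qquad
[\dd u]_{1-\beta,\beta}\lesssim K\quad(p\le\beta\le\alpha).
\]
In particular $[\dd u-Z^{(p)}]_{p,b}\lesssim K$.
\end{lemma}

\begin{proof}
Let $w$ be $\dd u_{t,s}-Z^{(p)}_{t,s}$ in the first case and $\dd u_{t,s}$ in the second. Write $w=P_hw+(I-P_h)w$. By the equation, $w$ is the sum of $\int_s^tg_r\,dr$ and of terms $Z^{(\nu)}_{t,s}$ with $\nu\le\beta$. Hence $|P_hw|_\beta\lesssim Kh^{1-\beta}t^{\alpha-1}$. In the first case, $(I-P_h)Z^{(p)}_{t,s}$ obeys the same bound. For $r\in\{s,t\}$, \eqref{smooth} and \eqref{weights} give
\[
|(I-P_h)u_r|_\beta\lesssim K\min\{h^{1-\beta}r^{\alpha-1},h^{\alpha-\beta}\}\lesssim Kh^{1-\beta}t^{\alpha-1}.
\]
The last assertion follows from $p\le1-b$.
\end{proof}

\subsection{Perturbation of the generator}

\begin{proposition}\label{prop:pert}
Let $u,\bar u$ solve \eqref{linear} with data $(L,x,Z)$ and $(\bar L,\bar x,\bar Z)$, where $L,\bar L$ are $M$-admissible. Put
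\[
w=u-\bar u,\quad W=Z-\bar Z,\quad D=|x-\bar x|_\alpha+T^\theta\|W\|,\quad K=|\bar x|_\alpha+\|\bar Z\| .
\]
Then
\begin{equation}\label{pert1}
|w|_{\infty,\alpha}+[\dd w-W^{(p)}]_{p,b}+[\dd w]_{1-a,a}\lesssim D+K\|L-\bar L\|_{C^\kappa}.
\end{equation}
If $\alpha<1$, then also
\begin{equation}\label{pert2}
|w|_{\infty,\alpha}+[\dd w-W^{(p)}]_{p,b}\lesssim D+K\sup_t|L_t-\bar L_t|_{1\to0}.
\end{equation}
\end{proposition}

\begin{proof}
Subtracting the two equations gives $dw=Lw\,dt+(L-\bar L)\bar u\,dt+dW$.

Take any $\omega>\|L-\bar L\|_{C^\kappa}$ and put $Q=(L-\bar L)/\omega$. The pair $(\bar u,w/\omega)$ solves \eqref{linear} in the scale $(\cB_\beta^2)$, with forcing $(\bar Z,W/\omega)$ and generator
\[
\begin{pmatrix}\bar L_t&0\\Q_t&L_t\end{pmatrix}.
\]
The resolvent of this operator is triangular, with off-diagonal entry $(z-L_t)^{-1}Q_t(z-\bar L_t)^{-1}$. So the family is admissible, with a constant that depends only on $M$. Proposition~\ref{prop:lin} and Lemma~\ref{lem:inc} bound the norms of $w/\omega$ by $C(K+D/\omega)$. This proves \eqref{pert1}.

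For \eqref{pert2}, subtract from $w$ the solution of \eqref{linear} with data $(L,x-\bar x,W)$, whose norms are $\lesssim D$. What remains is the path $e$ in \eqref{duhamel} with $g=(L-\bar L)\bar u$. Here $|g_r|_0\lesssim Gr^{\alpha-1}$ with $G=K\sup_t|L_t-\bar L_t|_{1\to0}$. Thus $|e_t|_\nu\lesssim Gt^{\alpha-\nu}$ for $\nu\in\{\alpha,1-\theta\}$. From $\dd e_{t,s}=\int_s^tS_{t,r}g_r\,dr+(S_{t,s}-I)e_s$ and \eqref{weights},
\[
|\dd e_{t,s}|_b\lesssim Gh^{1-b}t^{\alpha-1}+Gh^{1-\theta-b}t^{\alpha-1+\theta}\lesssim Gh^pt^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{The nonlinear terms}

Let $\cY_X$ be the Banach space of continuous pairs $\by=(y,y')\colon[0,T]\to\cB_\alpha\times\cB_p^d$ with finite norm
\[
\|\by\|=|y|_{\infty,\alpha}+|y'|_{\infty,p}+[\dd y']_{q,b}+[R^y]_{p,b}.
\]
For $\bar\by\in\cY_{\bar X}$, let $\|\by;\bar\by\|$ be the same sum for $y-\bar y$, $y'-\bar y'$ and $R^y-R^{\bar y}$, plus $\rho(\X,\bar\X)$. In this subsection constants may depend on $\rho(\X)$ and $\rho(\bar\X)$. In estimates of differences they may also depend on $\|\by\|$ and $\|\bar\by\|$.

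\begin{lemma}\label{lem:hol}
We have $|\dd y_{t,s}|_{b+\sigma}\lesssim h^{q+\theta}\|\by\|$ and $|\dd y_{t,s}|_\eta\lesssim h^{2\kappa}\|\by\|$. The same bounds hold for $y-\bar y$ with $\|\by;\bar\by\|$ in place of $\|\by\|$. Consequently
\begin{equation}\label{small}
\|y-\bar y\|_{C^\kappa(\cB_\eta)}\lesssim|y_0-\bar y_0|_\alpha+T^\kappa\|\by;\bar\by\| .
\end{equation}
\end{lemma}

\begin{proof}
Write $\dd y=(I-P_h)\dd y+P_hy'_t\cdot\dd X+P_hR^y$. By \eqref{smooth}, the $\cB_{b+\sigma}$-norms of the three terms are at most $C\|\by\|$ times $h$ raised to the powers
\[
a-b,\qquad\min\{\gamma_0,\,1+\theta-b-\sigma\},\qquad p+a-1 .
\]
Each power is at least $q+\theta=2p-1$, because $a>p$ and $q,\sigma\le b\le\gamma_0-2\theta$. Interpolation with $\cB_\alpha$ gives the bound in $\cB_\eta$. For the difference, use
$\dd(y-\bar y)=(y'_t-\bar y'_t)\cdot\dd X+\bar y'_t\cdot\dd(X-\bar X)+R^y-R^{\bar y}$
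in the same way.
\end{proof}

Call a convex set $U\subset\cB_\eta$ \emph{tame} if $F\colon\cB_\beta\to\cB_{\beta-\sigma}$ and its first three derivatives are bounded on $U$ for $\beta\in\{b,b+\sigma,p,p+\sigma\}$. These indices lie in $[\beta_0,\eta]$. By continuity, small balls of $\cB_\eta$ and convex hulls of compact sets are tame.

\begin{lemma}\label{lem:nonlin}
Let $\by\in\cY_X$, with $y$ taking values in a tame set. The sums of the germ $\xi$ in \eqref{germ} converge in $\cB_0$ and define $\int F(y)\cdot d\X$. The path
\[
Z_t=\int_0^tN_r(y_r)\,dr+\int_0^tF(y_r)\cdot d\X_r
\]
is a forcing with $Z^{(p)}_{t,s}=F(y_t)\cdot\dd X_{t,s}$. For every admissible family, the term $J_{t,0}$ of Proposition~\ref{prop:lin} is the sum of the two integrals in \eqref{mild}, evaluated at $\by$. Moreover,
\begin{equation}\label{nl1}
\|Z\|\lesssim(1+|y|_{\infty,\alpha}+|y'|_{\infty,p})(1+\|\by\|),\qquad
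|F(y)|_{\infty,p}+[\dd F(y)]_{q,b}\lesssim1+T^\theta\|\by\| .
\end{equation}
If $\bar\by\in\cY_{\bar X}$ takes values in the same tame set, then $\|Z-\bar Z\|\lesssim\|\by;\bar\by\|$ and
\begin{equation}\label{nl2}
|F(y)-F(\bar y)|_{\infty,p}+[\dd(F(y)-F(\bar y))]_{q,b}\lesssim|y_0-\bar y_0|_\alpha+T^\kappa\|\by;\bar\by\| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=F(y)$ and $\zeta'=DF(y)y'$. Taylor's formula for $F\colon\cB_b\to\cB_0$ gives
\begin{align*}
R^\zeta_{t,s}&=DF(y_t)R^y_{t,s}-\int_0^1(1-\vartheta)D^2F(y_t-\vartheta\dd y_{t,s})\,d\vartheta\;\big(R^y_{t,s}+y'_t\cdot\dd X_{t,s},\,\dd y_{t,s}\big),\\
\dd\zeta'_{t,s}&=DF(y_s)\dd y'_{t,s}+\int_0^1D^2F(y_s+\vartheta\dd y_{t,s})\,d\vartheta\;\big(\dd y_{t,s},\,y'_t\big).
\end{align*}
Bound $|\dd y_{t,s}|_b$ by $C|y|_{\infty,\alpha}$ where it multiplies $R^y$, and by $Ch^q\|\by\|$ elsewhere. As $\gamma_0+q=p$, this yields
\[
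[R^\zeta]_{p,0}+[\dd\zeta']_{q,0}\lesssim(1+|y|_{\infty,\alpha}+|y'|_{\infty,p})\|\by\| .
\]
By Chen's relation,
\[
\xi_{t,s}-\xi_{t,m}-\xi_{m,s}=R^\zeta_{t,m}\cdot\dd X_{m,s}+\dd\zeta'_{t,m}:\hat\XX_{m,s}.
\]
Since $p+\gamma_0=q+2\gamma_0=1+\theta$, Lemma~\ref{lem:sew} applies. Let $Z^{(0)}$ be the sewing error, and put
\[
Z^{(p)}_{t,s}=\zeta_t\cdot\dd X_{t,s},\qquad
Z^{(q)}_{t,s}=\zeta'_t:\hat\XX_{t,s},\qquad
Z^{(\theta)}_{t,s}=\int_s^tN_r(y_r)\,dr .
\]
Now $\zeta$ is bounded in $\cB_p$, $\zeta'$ in $\cB_{p-\sigma}\subset\cB_q$, and $N(y)$ in $\cB_{\alpha-\delta}\subset\cB_\theta$. This proves the first bound in \eqref{nl1}. The second follows from Lemma~\ref{lem:hol} and the formula
\begin{equation}\label{dF}
\dd F(y)_{t,s}=\int_0^1DF(y_s+\vartheta\dd y_{t,s})\,d\vartheta\;\dd y_{t,s},
\end{equation}
used for $F\colon\cB_{b+\sigma}\to\cB_b$.

In the sums that define $J_{t,0}$, the terms $Z^{(0)}$ contribute $O(|\pi|^\theta)$. The terms $Z^{(\theta)}$ converge to $\int_0^tS_{t,r}N_r(y_r)\,dr$ by dominated convergence. What remains is $\sum S_{t,r}\xi_{r',r}$. This identifies $J_{t,0}$.

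For differences, note that all the expressions above are sums of products. Each factor is either controlled by the norms of $\by$ and $\X$ or is a value of $N$, $F$, $DF$ or $D^2F$, and these maps are Lipschitz on the tame set. The sewing error is linear in the germ. Changing one factor at a time and using Lemma~\ref{lem:hol} gives $\|Z-\bar Z\|\lesssim\|\by;\bar\by\|$. In \eqref{dF} it gives $[\dd(F(y)-F(\bar y))]_{q,b}\lesssim T^\theta\|\by;\bar\by\|$. Finally $|F(y)-F(\bar y)|_{\infty,p}\lesssim|y-\bar y|_{\infty,\eta}$, and \eqref{small} completes the proof of \eqref{nl2}.
\end{proof}

\section{Solution of the quasilinear equation}\label{sec:sol}

Let $\by\in\cY_X$, with $y$ taking values in $V$. By Lemma~\ref{lem:hol} and compactness of the range of $y$, the family $L_t(y_t)$ is admissible. Let $u$ solve \eqref{linear} with this family and the forcing of Lemma~\ref{lem:nonlin}, and set
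\[
\Phi(\by)=(u,F(y)).
\]
The remainder of this pair is $\dd u-Z^{(p)}$.

Suppose that $u$ is $V$-valued and $\bu=(u,F(u))\in\cY_X$. By Proposition~\ref{prop:lin} and Lemma~\ref{lem:nonlin}, the following are equivalent: $\Phi(\bu)=\bu$; formula \eqref{mild} holds; $u\in\cE$ and \eqref{strong} holds. We then call $u$ a \emph{strong solution}. The last form shows that strong solutions can be restricted to subintervals and glued along overlapping intervals.

\subsection{The fixed point}

\begin{proposition}\label{prop:local}
For every $x^*\in V$ there is $r_0>0$ such that, for every $R_0$, there are $T_0,C>0$ with the following property. Suppose that $|x-x^*|_\eta\le r_0$ and $|x|_\alpha+\rho(\X)\le R_0$. Then on every subinterval of $[0,T]$ of length at most $T_0$ there is a unique strong solution starting from $x$. For two such data, with $\Delta=|x-\bar x|_\alpha+\rho(\X,\bar\X)$,
\begin{equation}\label{stab}
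\|\bu;\bar\bu\|\le C\Delta,\qquad[\dd(u-\bar u)]_{1-a,a}\le C\Delta^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $r_0$ so that the closed ball $U\subset\cB_\eta$ of radius $2r_0$ about $x^*$ lies in $V$ and is tame, the operators $L_t(y)$ are uniformly sectorial on $U$, and (Q3) holds on $U$ if $\alpha=1$. After a shift we may take the interval to be $[0,T]$ with $T\le T_0$. For large $R$, the set
\[
\cK=\{\by\in\cY_X:\ y_0=x,\ \|\by\|\le R\}
\]
is complete and contains the constant pair $(x,0)$.

\emph{Invariance.} If $T_0$ is small in terms of $R$, Lemma~\ref{lem:hol} shows that every $\by\in\cK$ satisfies $|\dd y_{t,s}|_\eta\le\min\{1,r_0\}h^\kappa$. So $y$ stays in $U$, and $L_t(y_t)$ is $M$-admissible with $M$ independent of $R$. Proposition~\ref{prop:lin}, Lemma~\ref{lem:inc} and \eqref{nl1} give
\[
\|\Phi(\by)\|\le C_0+C_RT^\theta,
\]
where $C_0$ does not depend on $R$. Take $R\ge C_0+1$ and then $T_0$ small. Then $\Phi$ maps $\cK$ into itself.

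\emph{Contraction.} Let $\bar\by\in\bar\cK$ and $\bar\Phi$ correspond to the data $(\bar x,\bar\X)$. Put $L_t=L_t(y_t)$ and $\bar L_t=L_t(\bar y_t)$. By (Q1),
\[
\sup_t|L_t-\bar L_t|_{1\to0}\lesssim|y-\bar y|_{\infty,\eta}.
\]
If $\alpha=1$, we also have $\|L-\bar L\|_{C^\kappa}\lesssim\|y-\bar y\|_{C^\kappa(\cB_\eta)}$. To see this, write
\[
\dd L_{t,s}=(L_t-L_s)(y_t)+\int_0^1DL_s(y_s+\vartheta\dd y_{t,s})\,d\vartheta\;\dd y_{t,s},
\]
subtract the same formula for $\bar y$, and use (Q3). Now apply \eqref{pert2} if $\alpha<1$ and \eqref{pert1} if $\alpha=1$. Together with \eqref{small} and Lemma~\ref{lem:nonlin}, this gives
\begin{equation}\label{lip}
\|\Phi(\by);\bar\Phi(\bar\by)\|\le C_R\big(\Delta+T^\kappa\|\by;\bar\by\|\big).
\end{equation}
Reduce $T_0$ so that $C_RT_0^\kappa\le\frac12$. With $\Delta=0$, \eqref{lip} says that $\Phi$ is a contraction on $\cK$. Its fixed point satisfies $y'=F(y)$ and is a strong solution.

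Since $R$ may be arbitrarily large, two strong solutions with the same initial value agree for a short time. Restarting shows that they agree wherever both are defined.

\emph{Stability.} At the fixed points, \eqref{lip} is the first bound in \eqref{stab}. The families $L,\bar L$ are bounded in $C^{2\kappa}$, so
$\|L-\bar L\|_{C^\kappa}\lesssim\sup_t|L_t-\bar L_t|_{1\to0}^{1/2}\lesssim\Delta^{1/2}$.
The second bound now follows from \eqref{pert1}.
\end{proof}

\subsection{Proof of the main result}

Gluing the solutions of Proposition~\ref{prop:local} gives a unique maximal strong solution $u$, defined on $[0,T]$ or on some $[0,\tau)$.

\subsubsection{Existence of a mild solution}

We check \eqref{class} on any compact interval $[0,t_1]$ on which $u$ is defined. Since $a+\gamma\le1$,
\begin{equation}\label{conv}
h^{1-a}t^{\alpha-1}\le h^\gamma t^{-\varepsilon}.
\end{equation}
Lemma~\ref{lem:inc} with $\beta=a$ and with $\beta=a-\gamma'\in[q,p]$ therefore gives the first and third bounds in \eqref{class}. For the second, let $\mu=\min\{\gamma',\sigma\}$. The map $F\colon\cB_{\alpha-\mu}\to\cB_{a-\mu}$ is Lipschitz on the compact range of $u$, so
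\[
|\dd F(u)_{t,s}|_{a-\gamma'}\lesssim|\dd u_{t,s}|_{\alpha-\mu}\lesssim h^{1-\alpha+\mu}t^{\alpha-1}.
\]
The right side is at most $h^{\gamma'}$ if $\mu=\gamma'$, and at most $h^\gamma t^{-\varepsilon}$ if $\mu=\sigma$. Thus $u$ is a mild solution. This argument works for every allowed value of $\gamma'$ at once.

\subsubsection{Uniqueness}

Let $v$ be a mild solution on $[0,t_1]$ with $v_0=x$, and let $s_0>0$. On $[s_0,t_1]$ the weights in \eqref{class} are bounded, $F(v)$ is bounded in $\cB_a$, and $|R^v_{t,s}|_a\lesssim h^\gamma$. Interpolating between $\cB_{a-\gamma'}$ and $\cB_a$, we find
\[
|\dd F(v)_{t,s}|_b\lesssim h^{a-b},\qquad|R^v_{t,s}|_b\lesssim h^{\gamma+a-b}.
\]
By \eqref{theta}, $a-b\ge q$ and $\gamma+a-b\ge p$. So $(v,F(v))\in\cY_X$ on $[s_0,t_1]$. Partitions containing $s_0$ show that \eqref{mild} holds with initial time $s_0$. Hence $v$ is a strong solution on $[s_0,t_1]$.

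Apply \eqref{stab} with $x^*=x$. For small $s_0$ it gives $|v_t-u_t|_\alpha\le C|v_{s_0}-u_{s_0}|_\alpha$ for $s_0\le t\le t_2$, where $C$ and $t_2>0$ do not depend on $s_0$. Letting $s_0\to0$ shows that $v=u$ near $0$. So $v$ is a strong solution on $[0,t_1]$, and $v=u$ there. This proves (a).

\subsubsection{Continuity of the solution map}

The set $u([0,t_1])$ is compact. So one pair $T_0,C$ in Proposition~\ref{prop:local} serves for all initial values close to this set in $\cB_\alpha$ and all rough paths close to $\X$. Apply the proposition successively on the overlapping intervals $[jT_0/2,\,jT_0/2+T_0]\cap[0,t_1]$, $j=0,1,\dots$. For large $k$ this shows that $u^k$ exists on $[0,t_1]$ and that
\[
|u^k-u|_{\infty,\alpha}+[\dd(u^k-u)]_{1-a,a}\to0 .
\]
The weights at the restarting times are harmless, since every $t>T_0$ lies in the second half of one of the intervals. By \eqref{conv}, this proves (b).

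\subsubsection{Behaviour at the end of the lifespan}

Let $u$ be defined only on $[0,\tau)$ and bounded in $\cB_\alpha$. If $u_{t_n}\to x^*\in V$ in $\cB_\eta$ along some $t_n\to\tau$, then Proposition~\ref{prop:local} restarts $u$ at $t_n$ for a time independent of $n$. This contradicts maximality.

Now assume (B) and (U). It remains to show that $u$ is uniformly continuous in $\cB_\eta$. We work on an interval $[s_0,t_1]$ with $t_1<\tau$, and all constants below are independent of $s_0$ and $t_1$. By (B), the convex hull of the range of $u$ is tame, so \eqref{nl1} gives $\|Z\|\lesssim1+\|\bu\|$. By (Q1), $|L_t(u_t)|_{1\to0}$ is bounded. Suppose that
\begin{equation}\label{apriori}
\|u\|_\cE\lesssim1+(t_1-s_0)^\theta\|Z\| .
\end{equation}
Lemma~\ref{lem:inc} and \eqref{nl1} then give $\|\bu\|\lesssim1+(t_1-s_0)^\theta\|\bu\|$. If $s_0$ is close to $\tau$, it follows that $\|\bu\|\lesssim1$, and Lemma~\ref{lem:hol} yields
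\begin{equation}\label{unif}
|\dd u_{t,s}|_\eta\lesssim h^{2\kappa}\qquad\text{on }[s_0,t_1].
\end{equation}

If $\alpha=1$, then \eqref{apriori} holds because $u$ is bounded in $\cB_1$. If $\alpha<1$, let $H(t_1)$ be the $\kappa$-H\"older seminorm of $u$ in $\cB_\eta$ on $[s_0,t_1]$. Since $u$ is $2\kappa$-H\"older on compact intervals, $H$ is continuous and $H(s_0+)=0$. Whenever $H(t_1)\le1$, condition (U) makes $L_t(u_t)$ admissible with a fixed constant, so \eqref{apriori} holds by Proposition~\ref{prop:lin}. Then \eqref{unif} gives $H(t_1)\lesssim(\tau-s_0)^\kappa$, and hence $H(t_1)\le\frac12$ if $s_0$ is close to $\tau$. So $H$ never reaches $1$.

In both cases \eqref{unif} holds for all $t_1<\tau$. This proves (c) and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Counterexamples}\label{app}

Let $\lambda_n=Q^n$ for $n\ge0$, where $Q\ge2$. Let $E_0=\ell^1$ and $E_1=\{v:(\lambda_nv_n)\in\ell^1\}$. For $0<\beta<1$ let
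\[
E_\beta=(E_0,E_1)_{\beta,20/\eta}=\{v:(\lambda_n^\beta v_n)\in\ell^{20/\eta}\};
\]
see \cite[Theorem 5.6.1]{BL}. This scale satisfies Assumption~\ref{ass:scale} and is of the type listed in \cite[Example 2.3]{HN}.

In all the examples $d=1$, $\XX=\frac12(\dd X)^2$, and the equations we solve have smooth $X$. For smooth $X$, a classical solution $u\in C(\cB_1)\cap C^1(\cB_0)$ is a mild solution. Indeed, $|\dd u_{t,s}|_\beta\lesssim h^{1-\beta}$, which gives \eqref{class} in each example, and the Riemann sums converge to a Bochner integral.

\subsection{The lower part of the range}

\begin{theorem}\label{thm:false}
Let $\alpha$ satisfy \eqref{HNrange} and $\alpha\le1-\gamma_0+\sigma$, and let $\eta\in(0,\alpha)$. There are a scale, an autonomous $L$ on $V=\cB_\eta$ and a constant $F$ that satisfy, with $N=0$, Assumptions~\ref{ass:scale} and~\ref{ass:coef} and have the following property. Two sequences of data converge in $\cB_\alpha\times\mathscr C^{\gamma_0}$ to the same limit and have mild solutions $u^k,\bar u^k$ on $[0,1]$ with
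\[
\liminf_{k\to\infty}|u^k_t-\bar u^k_t|_\alpha>0\qquad\text{for every }t\in(0,1].
\]
Hence the conclusion of \cite[Theorem 2.12]{HN} fails.
\end{theorem}

The noise will keep a component $v$ just outside $E_1$. The quasilinear term then acts on a second component $w$ like a nonlinearity that is not Lipschitz at $w=0$.

\begin{proof}
\emph{The coefficients.} Let $\cB_\beta=E_\beta\times E_\beta$, with complex sequences $v$ in the first factor and real sequences $w$ in the second, regarded as a real space. For $y=(v,w)\in\cB_\eta$ put $\phi(w)=\sum_j\lambda_j^{\eta/2}w_j$. Let $g_n(y)$ be the point nearest to $\lambda_n^\eta v_n$ in the closed disc of radius $|\phi(w)|$ about $0$. Then $y\mapsto(g_n(y))_n$ is Lipschitz from $\cB_\eta$ to $\ell^\infty$. Define
\[
L(y)(\tilde v,\tilde w)=\Big(\big(-(1-i)\lambda_n\tilde v_n\big)_n,\ \Big(-\lambda_j\tilde w_j+\lambda_j^{-\eta/4}\Re\sum_n\overline{g_n(y)}\,\lambda_n\tilde v_n\Big)_j\Big).
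\]
This operator satisfies (Q1). It is triangular with sectorial diagonal blocks, so it satisfies (Q2). Put
\[
c_n=(n+1)^{-\eta/10},\qquad\zeta_n=c_n\lambda_n^{\gamma_0-1},\qquad F\equiv(\zeta,0).
\]
Then $\zeta\in E_{1-\gamma_0}\subset E_a$, so (F) holds. The smooth paths
\[
X^k_t=\sum_{m\le k}c_m\lambda_m^{-\gamma_0}\sin(\lambda_mt)
\]
converge in $C^{\gamma_0}$, because the series is lacunary and $c_m\to0$. Their lifts converge in $\mathscr C^{\gamma_0}$.

\emph{The first component.} The equation $\dot v_n=-(1-i)\lambda_nv_n+\zeta_n\dot X^k$ is solved by
\[
v^k_n(t)=\frac{\zeta_n}2\sum_{m\le k}c_m\lambda_m^{1-\gamma_0}\sum_\pm\frac{e^{\pm i\lambda_mt}}{(1-i)\lambda_n\pm i\lambda_m},
\]
and $v^k$ is smooth with values in $E_1$. The $m$-th term contributes at most $2c_nc_mQ^{-\gamma_0|m-n|}$ to $\lambda_n|v_n^k|$. For $m=n$ the two denominators are $\lambda_n$ and $(1-2i)\lambda_n$, so that term contributes at least $\frac12(1-5^{-1/2})c_n^2>\frac14c_n^2$. Also $c_m\le(1+|m-n|)c_n$. We fix $Q$ so large that, for all $t$,
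\begin{equation}\label{vn}
\lambda_n|v^k_n(t)|\ge\tfrac15c_n^2\quad(n\le k),\qquad\lambda_n|v^k_n(t)|\lesssim c_n^2\quad(\text{all }n,k).
\end{equation}
Since $\alpha<1$, $v^k(0)$ converges in $E_\alpha$ by dominated convergence.

\emph{The second component.} It satisfies $\dot w_j=-\lambda_jw_j+\lambda_j^{-\eta/4}G_t(\phi(w))$, where
\[
G_t(\phi)=\sum_n\lambda_n|v^k_n(t)|\min\{\lambda_n^\eta|v^k_n(t)|,|\phi|\}\ge0 .
\]
One solution is $w=0$, and we take $\bar u^k=(v^k,0)$. For $u^k=(v^k,w^k)$ we take $w^k(0)=(3\lambda_k^{-1},0,0,\dots)$. Then $\phi_t=\phi(w^k_t)$ must solve
\[
\phi_t=3\lambda_k^{-1}e^{-t}+\int_0^tK(t-r)G_r(\phi_r)\,dr,\qquad
K(t)=\sum_j\lambda_j^{\eta/4}e^{-\lambda_jt}\gtrsim t^{-\eta/4}.
\]
The kernel is integrable, and $G$ is globally Lipschitz in $\phi$ for fixed $k$. So this equation has a continuous solution on $[0,1]$. Variation of constants then defines $w^k\in C(E_1)\cap C^1(E_0)$. Thus $u^k$ and $\bar u^k$ are classical solutions, and their data have the same limit.

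\emph{Growth.} We have $\phi\ge\lambda_k^{-1}$ on $[0,1]$. Suppose that $\phi\ge\lambda_n^{-1}$ on $[t_n,1]$, where $1\le n\le k$. Since $\lambda_m^\eta c_m^2\gtrsim1$, \eqref{vn} gives
\[
G_r(\phi_r)\gtrsim\lambda_n^{-1}\sum_{m\le n}c_m^2\gtrsim\lambda_n^{-1}n^{1-\eta/5}\qquad\text{on }[t_n,1].
\]
Hence $\phi_t\gtrsim(t-t_n)^{1-\eta/4}n^{1-\eta/5}\lambda_n^{-1}$. It follows that $\phi\ge\lambda_{n-1}^{-1}$ on $[t_n+h_n,1]$, where
\[
h_n=Cn^{-(1-\eta/5)/(1-\eta/4)}
\]
and $C$ does not depend on $k$. These times are summable. Given $t\in(0,1]$, choose $n_0$ with $\sum_{n>n_0}h_n<t$. Downward induction from $n=k$ gives $\phi(w^k_t)\ge\lambda_{n_0}^{-1}$ for all $k>n_0$. The functional $\phi$ is bounded on $E_\alpha$, so the theorem follows.
\end{proof}

\subsection{The blow-up alternative}

In both examples the lifespan is less than $T$, and the solution is bounded in $\cB_\alpha$ but does not converge in $\cB_\eta$.

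\begin{example}[(B) cannot be dropped]\label{ex:B}
This example is in the spirit of Dieudonn\'e \cite{Di}. Let every $\cB_\beta$, and $V$, be the space of null sequences with the supremum norm. Let $L=0$, $N=0$, $X_t=t$ and $T=1$. Take a smooth $\psi\colon\R\to[0,1]$ with $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$. Put
\[
F(y)_0=0,\qquad F(y)_n=2^n\psi(y_{n-1})(1-y_n)\quad(n\ge1).
\]
Locally only finitely many components are non-zero, so $F$ is smooth. The solution starting from $(1,0,0,\dots)$ has all its coordinates in $[0,1]$, and they are non-decreasing. The $n$-th coordinate reaches $\frac12$ at most $2^{-n}\log2$ after the previous one. So the lifespan is at most $\log2$. The solution does not converge, since otherwise it could be continued.
\end{example}

\begin{example}[(U) cannot be dropped]\label{ex:U}
Let $\alpha<1$, $\delta>0$, $Q=2$, $T=2$ and $F=0$. Write points of $\cB_\beta=\R^2\times E_\beta$ as $y=(y^1,y^2,v)$. On $V=\{y^1>0\}$ define
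\[
L(y)\tilde y=\Big(0,\ \sum_n2^n\tilde v_n,\ \big(-e^{-1/y^1}2^n\tilde v_n\big)_n\Big),
\]
which satisfies (Q1) and (Q2). Let $\chi$ be smooth and supported in $(-1,1)$, with $\sum_{n\in\mathbf Z}\chi(\cdot-n)=1$. For $t<1$ put $r=1/(1-t)$ and
\[
u_t=\Big(1-t,\ \sin r,\ \big(2^{-n}r^2\cos r\;\chi(r-n)\big)_n\Big).
\]
Let $N_t=\dot u_t-L(u_t)u_t$ for $t<1$ and $N_t=(-1,0,0)$ for $t\ge1$, independently of the unknown. The first two components of $N_t$ are $-1$ and $0$. The sequence components of $u_t$ and $N_t$ are supported in $|n-r|<1$ and are $O(2^{-n}n^4)$. So $u$ and $N$ are bounded in every $\cB_\beta$ with $\beta<1$. Thus $u$ is a maximal solution with $\tau=1$ and is bounded in $\cB_\alpha$, but its second coordinate has no limit.
\end{example}

\end{document}
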